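\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dee}{\partial}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\flags}{\mathcal{F}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diam}{diam}

\title[Convex cocompactness and extended geometrical finiteness]
{A direct proof that relatively hyperbolic convex cocompact groups
are extended geometrically finite}
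\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Weisman's theorem that a relatively
  hyperbolic convex cocompact subgroup of $\mathrm{PGL}(d,\mathbb{R})$
  is extended geometrically finite (EGF). The proof starts from the
  definitions. It uses no structure theory for the peripheral
  subgroups, and it makes no distinction between conical and parabolic
  points. We also show that all symmetric powers of such a group are
  EGF, which Weisman proved when the peripheral subgroups are
  virtually abelian.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Scope of the paper}

The subject of this paper is Theorem~1.2 of Weisman's article
\cite{Wei23}, which we reprove in its full generality. The same
argument extends Theorem~1.7 of that article. We do not treat its
results on generalized cusps or on deformations.

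\subsection{Overview}

Anosov representations \cite{Lab06,GW12} play the role of convex
cocompact representations in higher rank, but they exist only for word
hyperbolic groups. The \emph{convex cocompact} subgroups of
$\PGL(d,\R)$ defined by Danciger-Gu\'eritaud-Kassel \cite{DGK} need
not be hyperbolic, and many of the known examples are relatively
hyperbolic. For those examples, one would like to compare the action
on the space of flags with the action on the Bowditch boundary.

Weisman's \emph{extended geometrically finite (EGF)} representations
\cite{Wei22} provide the language for this comparison. An EGF
representation has a compact invariant set of flags which maps onto
the Bowditch boundary, and whose fibers act as attracting and
repelling sets for divergent sequences in the group.

\subsection{Results}

The definitions are recalled in Sections~\ref{sec:egf}
and~\ref{sec:cones}.

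\subsubsection{Convex cocompact groups}

\begin{theorem}[{Weisman \cite[Theorem 1.2]{Wei23}}]
  \label{thm:main}
  Suppose that $\Gamma \subset \PGL(d,\R)$ is convex cocompact and
  that $(\Gamma,\mc{H})$ is a relatively hyperbolic pair. Then the
  inclusion of $\Gamma$ in $\PGL(d,\R)$ is EGF with respect to
  $\mc{H}$.
\end{theorem}

The earlier proof rests on two substantial structure theorems.
Islam-Zimmer \cite{IZ22} showed that the peripheral subgroups are
themselves convex cocompact. Under that hypothesis, Weisman
\cite{Wei20} had identified the Bowditch boundary with a quotient of
the limit set, and had located all the segments in the limit set. The
proof in \cite{Wei23} applies these results to both $\Gamma$ and its
dual, using theorems from \cite{DGK} on duality and on changing the
invariant domain. It concludes with a criterion from \cite{Wei22}
which treats conical and parabolic points separately.

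None of these results is needed here. Our only inputs are the basic
properties of the Hilbert metric, of convex cones, and of the boundary
of a Gromov hyperbolic space.

\subsubsection{Symmetric powers}

\begin{theorem}
  \label{thm:sym}
  Let $(\Gamma,\mc{H})$ be as in Theorem~\ref{thm:main}. For every
  $k \ge 1$, the induced representation
  $\Gamma \to \PGL(\Sym^k\R^d)$ is EGF with respect to $\mc{H}$.
\end{theorem}

For virtually abelian peripheral subgroups this is
\cite[Theorem 1.7]{Wei23}, where it is proved by analyzing the weights
of those subgroups. Theorem~\ref{thm:sym} allows arbitrary peripheral
subgroups. Its proof, in Section~\ref{sec:sym}, is not used for
Theorem~\ref{thm:main}.

\subsection{Proof strategy and earlier work}

There are two steps. The first is a \emph{visibility} property: a
segment in the convex core which stays far from the basepoint looks
small in the Bowditch compactification. This at once gives a
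transverse map from a set of flags onto the Bowditch boundary. In the
second step, we rescale a divergent sequence $\gamma_n$ and its
inverses so that they converge to matrices $T$ and $S$. The required
dynamics then follow from the identities $TS = ST = 0$ and the
positivity of $T$ and $S$ on an invariant cone.

Visibility is a known phenomenon. Proposition~\ref{prop:visibility} is
a version of the generalized Karlsson lemma, which Gerasimov
\cite{Ger12} derived from his Floyd map theorem; see also
\cite{Kar03,GP13}. We prove the version we need directly, by cutting a
nearly shortest counterexample into three pieces. The idea of
expanding small sets by finitely many group elements, using
cocompactness on pairs, is also found in \cite{Ger12}.

Matrix limits are a standard tool in convex projective geometry (see
Islam-Zimmer \cite[Section 5]{IZ21}), and Lemma~\ref{lem:limitset} is
known from \cite[Section 4]{DGK}. We include the short proofs. Our
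open sets of flags are modeled on the ``maximal domains'' that
\cite{Wei23} uses at parabolic points, and the cones in
Section~\ref{sec:sym} generalize the simplices constructed there. We
do not recover the description of the fibers of the boundary map given
in \cite{Wei20,IZ22}; the point is that Theorem~\ref{thm:main} does
not require it.

\section{Background on EGF representations}
\label{sec:egf}

\subsection{Relatively hyperbolic pairs}

We use Gromov's definition; see \cite{Bow12} and
\cite[Sections 3 and 5]{Hru10} for its equivalence with the others. A
pair $(\Gamma,\mc{H})$ is \emph{relatively hyperbolic} if $\Gamma$
acts properly discontinuously by isometries on a proper geodesic
hyperbolic space $X$, so that:
\begin{itemize}
\item the groups in $\mc{H}$ are the stabilizers of the parabolic
  points of $\dee X$;
\item there is an invariant family of disjoint open horoballs centered
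  at these points, and $\Gamma$ acts cocompactly on the complement
  $X_0$ of their union.
\end{itemize}
The \emph{Bowditch boundary} is $Z = \dee X$. The group acts by
homeomorphisms on the compact metrizable space $\ol{X} = X \cup Z$. Fix
a metric $\mu$ inducing the topology of $\ol{X}$, and a point
$x_0 \in X$. For $z \in Z$, we write $\gamma_n \to z$ if
$\gamma_n x_0 \to z$.

We need three standard facts. First, $\Gamma x_0$ accumulates at every
point of $Z$. Second, if two sequences in $X$ stay at bounded distance
from each other and leave every compact set, then their $\mu$-distance
tends to zero. The third is cocompactness on pairs.

\begin{fact}
  \label{fact:pairs}
  There is $\delta > 0$ such that any two distinct points $z,z' \in Z$
  satisfy $\mu(gz,gz') > \delta$ for some $g \in \Gamma$.
\end{fact}
\begin{proof}
  A geodesic line from $z$ to $z'$ is connected and is not contained
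  in a horoball, so it meets $X_0$. Thus one of its translates meets a
  fixed compact subset of $X$. By the Arzel\`a-Ascoli theorem, the
  endpoints of the lines meeting this compact set form a compact set
  of pairs of distinct points.
\end{proof}

\subsection{Flags and EGF representations}

For a finite-dimensional real vector space $V$, put
\[
  \flags(V) = \{([v],[\alpha]) \in \P(V) \times \P(V^*) :
  \alpha(v) = 0\}.
\]
Two flags $([v],[\alpha])$ and $([v'],[\alpha'])$ are
\emph{transverse} if $\alpha(v') \ne 0$ and $\alpha'(v) \ne 0$. Linear
maps act on $V^*$ by $\gamma\alpha = \alpha \circ \gamma^{-1}$. Given
$A \subset V$ and $B \subset V^*$, we write $\flags(A,B)$ for the set
of flags $([v],[\alpha])$ with $v \in A$ and $\alpha \in B$. It is
open when $A$ and $B$ are open.

\begin{definition}[\cite{Wei22,Wei23}]
  \label{defn:egf}
  A representation $\Gamma \to \PGL(V)$ is \emph{EGF} with respect to
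  $\mc{H}$ if there are a compact invariant set
  $\Lambda \subset \flags(V)$, a continuous equivariant surjection
  $\phi:\Lambda \to Z$, and open sets $O_z \subset \flags(V)$ for
  $z \in Z$, with the following properties.
  \begin{enumerate}[(E1)]
  \item Flags in different fibers of $\phi$ are transverse.
  \item For each nonempty compact $Y \subset Z$, the set
    $\bigcap_{z \in Y} O_z$ contains an open neighborhood of
    $\phi^{-1}(Z - Y)$.
  \item If $\gamma_n \to z_+$ and $\gamma_n^{-1} \to z_-$, if
    $Q \subset O_{z_-}$ is compact, and if $W$ is an open set
    containing $\phi^{-1}(z_+)$, then $\gamma_n Q \subset W$ for all
    large $n$.
  \end{enumerate}
\end{definition}

\begin{remark}
  In \cite{Wei23}, condition (E2) is imposed only when $Y$ is a
  point. We verify the stronger form above, which appears in the
  revised version of \cite{Wei22}.
\end{remark}

\section{Convex cones: notation and background}
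\label{sec:cones}

\subsection{Domains and cones}

Let $V = \R^d$, and let $\Omega \subset \P(V)$ be a \emph{properly
convex domain}, that is, a bounded open convex set in some affine
chart. Segments and convex hulls are taken in this chart. Let $K$ be
one of the two open convex cones in $V$ over $\Omega$, so that $\ol{K}$
contains no line, and let
\[
  K^* = \{\alpha \in V^* : \alpha \ge 0 \text{ on } K\}.
\]
Every nonzero element of $K^*$ is positive on $K$, and every point of
$\dee K$ lies in the kernel of such an element. The functionals which
are positive on $\ol{K} - \{0\}$ are dense in $K^*$. Hence a vector on
which all of them are positive belongs to $\ol{K} - \{0\}$.

The Hilbert metric on $\Omega$ is given, for $u,v \in K$, by
\[
  d_\Omega([u],[v]) = \tfrac12 \log\bigl(m(u,v)\,m(v,u)\bigr),
  \qquad
  m(u,v) = \inf\{\lambda > 0 : \lambda v - u \in \ol{K}\}.
\]
It is proper, it induces the usual topology, and segments are
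geodesics.

Let $\Gamma \subset \PGL(V)$ be a discrete group preserving $\Omega$.
It acts properly discontinuously by isometries of $d_\Omega$. We
identify each $\gamma \in \Gamma$ with its unique lift of determinant
$\pm 1$ preserving $K$.

\begin{definition}[\cite{DGK}]
  The \emph{full orbital limit set} $L$ consists of the points of
  $\dee\Omega$ which lie in the closure of some $\Gamma$-orbit in
  $\Omega$. The \emph{convex core} $\mc{C}$ is the intersection of
  $\Omega$ with the convex hull of $L$. The group $\Gamma$ is
  \emph{convex cocompact} if, for some choice of $\Omega$, the core is
  nonempty and $\mc{C}/\Gamma$ is compact.
\end{definition}

From now on $\Gamma$ is convex cocompact and $\Omega$ is such a domain.
Fix $e \in K$ with $o = [e] \in \mc{C}$, and fix $D$ so that every
point of $\mc{C}$ is within distance $D$ of $\Gamma o$. Note that
$[o,x) \subset \mc{C}$ for every $x \in L$.

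\subsection{Limits of matrices}

Any sequence $\gamma_n$ leaving every finite subset of $\Gamma$ has a
subsequence along which
\begin{equation}
  \label{eq:limits}
  \frac{\gamma_n}{\|\gamma_n\|} \to T, \qquad
  \frac{\gamma_n^{-1}}{\|\gamma_n^{-1}\|} \to S,
\end{equation}
where $T$ and $S$ are nonzero endomorphisms of $V$.

\begin{lem}
  \label{lem:matrices}
  We have $TS = ST = 0$. For every $v \in K$, the vector $Tv$ lies in
  $\ol{K} - \{0\}$, and $[Tv] = \lim \gamma_n[v]$ lies in $L$.
\end{lem}
\begin{proof}
  By discreteness $\|\gamma_n\|\,\|\gamma_n^{-1}\| \to \infty$, which
  gives $TS = ST = 0$. Clearly $T(K) \subset \ol{K}$. If $Tv = 0$ with
  $v \in K$, then $\pm Tu = T(v \pm u) \in \ol{K}$ for all small $u$,
  which forces $T = 0$. So $Tv \ne 0$ and $\gamma_n[v] \to [Tv]$. This
  limit lies in $\dee\Omega$ because the action is proper.
\end{proof}

\begin{lem}
  \label{lem:limitset}
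  \leavevmode
  \begin{enumerate}
  \item If $p_n \in \Omega$ stays at bounded distance from $\mc{C}$
    and converges to $x \in \dee\Omega$, then $x \in L$. In
    particular, $L = \ol{\mc{C}} \cap \dee\Omega$ is compact.
  \item Let $a,b \in \ol{K} - \{0\}$ with $[a] \in L$. Suppose that
    $a - \eps b$ and $b - \eps a$ lie in $\ol{K}$ for some
    $0 < \eps < 1$. Then $[b] \in L$, and some nonzero
    $\alpha \in K^*$ vanishes on both $a$ and $b$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) After passing to a subsequence, we can write
  $p_n = \gamma_n[v_n]$, where $v_n \to v \in K$ and
  \eqref{eq:limits} holds. Then $x = [Tv] \in L$.

  (2) Choose a nonzero $\alpha \in K^*$ with $\alpha(a) = 0$. Since
  $0 \le \alpha(a - \eps b) = -\eps\alpha(b) \le 0$, we get
  $\alpha(b) = 0$, so $[b] \in \dee\Omega$. For $t > 0$, put
  $a_t = a + te$ and $b_t = b + te$. Then $a_t - \eps b_t$ and
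  $b_t - \eps a_t$ lie in $\ol{K}$, so
  $d_\Omega([a_t],[b_t]) \le \log(1/\eps)$. As $[a_t] \in \mc{C}$, we
  can let $t \to 0$ and apply (1).
\end{proof}

\section{Convex cocompact groups}
\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. We keep the notation
above, and assume that $(\Gamma,\mc{H})$ is relatively hyperbolic.

\subsection{Visibility}

For a compact segment $\sigma \subset \mc{C}$, let $|\sigma|$ be its
Hilbert length, and define
\[
  N(\sigma) = \{\gamma x_0 : d_\Omega(\gamma o,\sigma) \le D\}
  \subset X, \qquad w(\sigma) = \diam_\mu N(\sigma).
\]
We call $w(\sigma)$ the \emph{width} of $\sigma$. The set $N(\sigma)$
is finite and nonempty, and $N(g\sigma) = gN(\sigma)$ for
$g \in \Gamma$. If two segments share an endpoint, then their sets $N$
intersect, so width is subadditive under subdivision. We say that
$\sigma$ is \emph{$R$-far} if $d_\Omega(o,\sigma) \ge R$. Since the
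action on $X$ is proper, any given compact subset of $X$ is disjoint
from $N(\sigma)$ for all $R$-far $\sigma$, once $R$ is large.

\begin{prop}
  \label{prop:visibility}
  For every $\eps > 0$ there is $R$ such that every $R$-far segment in
  $\mc{C}$ has width at most $\eps$.
\end{prop}
\begin{proof}
  Suppose this fails for some $\eps$. We may assume
  $\eps \le \delta$, with $\delta$ as in Fact~\ref{fact:pairs}. Call a
  segment \emph{wide} if its width exceeds $\eps$. There are $R_0$ and
  a nonempty finite set $F \subset \Gamma$ such that, for every
  $R_0$-far segment $\sigma$:
  \begin{enumerate}[(a)]
  \item if $|\sigma| \le 1$, then $w(\sigma) < \eps/8$;
  \item if $w(\sigma) \ge \eps/4$, then $g\sigma$ is wide for some
    $g \in F$.
  \end{enumerate}
  For (a), any two points of $N(\sigma)$ have the form $\gamma x_0$
  and $\gamma s x_0$, where $s$ lies in the finite set
  $\{s : d_\Omega(o,so) \le 2D+1\}$. They are therefore at bounded
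  distance in $X$, and so they are $\mu$-close when $R_0$ is large.
  For (b), let $P$ be the compact set of pairs
  $(y,y') \in \ol{X} \times \ol{X}$ with $\mu(y,y') \ge \eps/4$. By
  Fact~\ref{fact:pairs}, the open sets $\{\mu(gy,gy') > \delta\}$
  cover $P \cap (Z \times Z)$. Let $F$ index a finite subcover. By
  compactness, this subcover also contains every pair in $P$ with both
  entries outside a large compact subset of $X$. This gives (b).

  \smallskip
  \emph{Trisection.} Let $\sigma$ be wide and $R_0$-far, and divide it
  into pieces of length at most $1$. Let $\sigma_1$ be the shortest
  initial union of pieces with width at least $\eps/4$. Choose
  $\sigma_2$ in the same way from the remaining pieces, and let
  $\sigma_3$ be what is left. By (a) and subadditivity, $\sigma_1$ and
  $\sigma_2$ exist and have width less than $3\eps/8$, so
  $w(\sigma_3) > \eps/4$. By (b), there are $g_1,g_2,g_3 \in F$ such
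  that each $g_i\sigma_i$ is wide.

  \smallskip
  \emph{Two estimates.} Define
  \[
    f(R) = \inf\{|\sigma| : \sigma \text{ is wide and $R$-far}\}.
  \]
  This is finite by assumption, and $f(R) \ge 1$ for $R \ge R_0$ by
  (a). Choose $c > 0$ with $d_\Omega(o,go) \le c$ for all $g \in F$,
  so that translating a segment by an element of $F$ changes its
  distance from $o$ by at most $c$.

  Let $R \ge R_0 + c$, and trisect a wide $R$-far segment $\sigma$.
  Each $g_i\sigma_i$ is wide and $(R-c)$-far, so
  $|\sigma_i| \ge f(R-c) \ge 1$. Summing, and taking the infimum over
  $\sigma$, gives
  \begin{equation}
    \label{eq:exponential}
    f(R) \ge 3f(R-c).
  \end{equation}
  Now choose $\sigma$ with $|\sigma| < f(R) + 1$. Then each
  $g_i\sigma_i$ is wide and shorter than $f(R)$, so it is not
  $R$-far. Hence $\sigma_1$ and $\sigma_3$ both contain points at
  distance less than $R + c$ from $o$. The piece $\sigma_2$ lies
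  between these two points on the geodesic $\sigma$, so
  \begin{equation}
    \label{eq:linear}
    f(R-c) \le |\sigma_2| < 2(R+c).
  \end{equation}
  Together, \eqref{eq:exponential} and \eqref{eq:linear} give
  $3^n \le f(R_0 + nc) < 2(R_0 + (n+2)c)$ for all $n \ge 0$, which is
  impossible.
\end{proof}

\subsection{The boundary extension}

\begin{prop}
  \label{prop:map}
  There is a continuous equivariant surjection $\psi:L \to Z$ such
  that:
  \begin{enumerate}
  \item if $\gamma_n o \to x \in L$ and $\gamma_n \to z \in Z$, then
    $\psi(x) = z$;
  \item if a nonzero $\alpha \in K^*$ vanishes at $x,x' \in L$, then
    $\psi(x) = \psi(x')$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $G$ be the set of points of $\dee\Omega \times Z$ in the closure
  of
  \[
    \{(p,\gamma x_0) : p \in \mc{C},\ d_\Omega(p,\gamma o) \le D\}
    \subset \ol{\Omega} \times \ol{X}.
  \]
  Then $G$ is compact and invariant. Along a sequence of such pairs,
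  $p$ leaves every compact subset of $\Omega$ exactly when
  $\gamma x_0$ leaves every compact subset of $X$. So $G$ projects
  onto $\ol{\mc{C}} \cap \dee\Omega = L$ and onto $Z$.

  Let $(x,z)$ and $(x',z')$ be points of $G$ with $z \ne z'$, obtained
  as limits of $(p_n,\gamma_n x_0)$ and $(p_n',\gamma_n' x_0)$. For
  large $n$, the segment $[p_n,p_n']$ has width greater than
  $\mu(z,z')/2$. By Proposition~\ref{prop:visibility}, these segments
  all meet one compact ball in $\Omega$. Therefore $[x,x']$ meets
  $\Omega$. In particular $x \ne x'$, so $G$ is the graph of a map
  $\psi$, which is continuous because $G$ is compact. Property (1)
  holds by construction. Property (2) holds because a nonzero element
  of $K^*$ cannot vanish on a segment which meets $\Omega$.
\end{proof}

We now take all the supporting flags at points of $L$:
\[
  \Lambda = \{(x,[\alpha]) \in \flags(V) : x \in L,\
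  \alpha \in K^* - \{0\}\}, \qquad \phi(x,[\alpha]) = \psi(x).
\]
The set $\Lambda$ is compact and invariant, and $\phi$ is a continuous
equivariant surjection. Lift the two projections of $\phi^{-1}(z)$ to
the nonempty cones
\begin{align*}
  A_z &= \{v \in \ol{K} - \{0\} : [v] \in \psi^{-1}(z)\},\\
  B_z &= \{\alpha \in K^* - \{0\} : \alpha(v) = 0
        \text{ for some } v \in A_z\}.
\end{align*}
Thus $\phi^{-1}(z) = \flags(A_z,B_z)$. By
Proposition~\ref{prop:map}(2),
\begin{equation}
  \label{eq:positive}
  \alpha(v) > 0 \quad \text{whenever } \alpha \in B_z,\ v \in A_{z'},
  \text{ and } z \ne z'.
\end{equation}
For a nonempty compact set $Y \subset Z$, define
\begin{align*}
  U_Y &= \{v \in V : \alpha(v) > 0
        \text{ for all } z \in Y,\ \alpha \in B_z\},\\
  U_Y^* &= \{\alpha \in V^* : \alpha(v) > 0
          \text{ for all } z \in Y,\ v \in A_z\}.
\end{align*}
These cones are open, since $\phi^{-1}(Y)$ is compact, and
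$K \subset U_Y$. We write $U_z$ and $U_z^*$ when $Y = \{z\}$.

\subsection{Dynamics}

\begin{lem}
  \label{lem:dynamics}
  Suppose that $\gamma_n \to z_+$, that $\gamma_n^{-1} \to z_-$, and
  that \eqref{eq:limits} holds. Then $Tv \in A_{z_+}$ for all
  $v \in U_{z_-}$, and $\alpha \circ S \in B_{z_+}$ for all
  $\alpha \in U_{z_-}^*$.
\end{lem}
\begin{proof}
  By Lemma~\ref{lem:matrices} and Proposition~\ref{prop:map}(1), we
  have $Te \in A_{z_+}$ and $Se \in A_{z_-}$. Let $\beta \in V^*$ be
  positive on $\ol{K} - \{0\}$. Then $\beta \circ T$ is positive on
  $K$, and it vanishes on $Se$ because $TS = 0$. So
  $\beta \circ T \in B_{z_-}$, and hence $\beta(Tv) > 0$ for all
  $v \in U_{z_-}$. Since $\beta$ was arbitrary,
  \[
    T(U_{z_-}) \subset \ol{K} - \{0\}.
  \]

  Fix $v \in U_{z_-}$. This open set contains $e$, so it also contains
  $e - \eps v$ and $v - \eps e$ for small $\eps > 0$. Thus
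  Lemma~\ref{lem:limitset}(2) applies to $a = Te$ and $b = Tv$.
  Together with Proposition~\ref{prop:map}(2), it gives
  $Tv \in A_{z_+}$.

  The same argument for $\gamma_n^{-1}$ shows that
  $S(K) \subset S(U_{z_+}) \subset A_{z_-}$. So if
  $\alpha \in U_{z_-}^*$, then $\alpha \circ S$ is positive on $K$. It
  vanishes on $Te \in A_{z_+}$ because $ST = 0$, and so it lies in
  $B_{z_+}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Use $\Lambda$ and $\phi$ as above, and put
  $O_z = \flags(U_z,U_z^*)$. Condition (E1) follows from
  \eqref{eq:positive}. For (E2), the open set $\flags(U_Y,U_Y^*)$ lies
  in $O_z$ for every $z \in Y$, and it contains $\phi^{-1}(Z-Y)$ by
  \eqref{eq:positive}.

  Suppose that (E3) fails. After passing to a subsequence, there are
  flags $\xi_n \in Q$ with $\gamma_n\xi_n \notin W$. We may assume
  that \eqref{eq:limits} holds and that $\xi_n$ converges to
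  $([v],[\alpha])$, where $v \in U_{z_-}$ and $\alpha \in U_{z_-}^*$.
  By Lemma~\ref{lem:dynamics}, $Tv$ and $\alpha \circ S$ are nonzero,
  and
  \[
    \gamma_n\xi_n \to ([Tv],[\alpha \circ S])
    \in \flags(A_{z_+},B_{z_+}) = \phi^{-1}(z_+).
  \]
  Since $W$ is an open set containing $\phi^{-1}(z_+)$, this is a
  contradiction.
\end{proof}

\section{Symmetric powers}
\label{sec:sym}

To prove Theorem~\ref{thm:sym}, we replace each cone in
Section~\ref{sec:main} by a cone of products.

\subsection{Cones of products}

Identify $(\Sym^kV)^*$ with $\Sym^k(V^*)$ using the invariant pairing
\[
  \langle \alpha_1\cdots\alpha_k,\ v_1\cdots v_k\rangle
  = \sum_{\pi \in \mathfrak{S}_k}\ \prod_{i=1}^k \alpha_i(v_{\pi(i)}).
\]
For a cone $E$ in $V$ or $V^*$, let $E^{(k)}$ be the convex cone of
nonempty finite sums of products of $k$ elements of $E$. If
$\alpha(v) > 0$ for all $\alpha \in B$ and $v \in A$, then the pairing
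is positive on $B^{(k)} \times A^{(k)}$. In particular, $A_z^{(k)}$ and
$B_z^{(k)}$ do not contain zero: pair them with $\beta^k$ and $e^k$
respectively, where $\beta$ is a fixed functional positive on
$\ol{K} - \{0\}$.

\begin{lem}
  \label{lem:open}
  If $E$ is open, then so is $E^{(k)}$.
\end{lem}
\begin{proof}
  It is enough to show that each product $v_1 \cdots v_k$ with
  $v_i \in E$ is an interior point of the convex cone $E^{(k)}$. If it
  is not, then some nonzero linear functional $\lambda$ is nonnegative
  on $E^{(k)}$ and vanishes at this product. The linear function
  $u \mapsto \lambda(uv_2\cdots v_k)$ is nonnegative on the open set
  $E$ and vanishes at $v_1$, so it is zero. Thus $v_1$ may be replaced
  by any element of $E$. Repeating this for each factor, we find that
  $\lambda$ vanishes on all products of $k$ elements of $E$. These
  span the symmetric power, a contradiction.
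\end{proof}

\subsection{The boundary extension and its dynamics}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
  Define subsets of $\flags(\Sym^kV)$ by
  \[
    \Lambda_z^k = \flags\bigl(A_z^{(k)},B_z^{(k)}\bigr), \qquad
    O_Y^k = \flags\bigl(U_Y^{(k)},(U_Y^*)^{(k)}\bigr).
  \]
  The set $\Lambda_z^k$ contains $([v^k],[\alpha^k])$ whenever
  $([v],[\alpha]) \in \phi^{-1}(z)$, so it is nonempty. By
  \eqref{eq:positive}, flags in $\Lambda_z^k$ and $\Lambda_{z'}^k$ are
  transverse for $z \ne z'$. In particular these sets are disjoint, so
  they are the fibers of an equivariant surjection $\phi_k$ from their
  union $\Lambda^k$ to $Z$, which satisfies (E1).

  We check that the graph of $\phi_k$ is compact. Since $\Lambda$ is
  compact and $\phi$ is continuous, the set of pairs $(z,v)$ with
  $v \in A_z$ and $\beta(v) = 1$ is compact. By Carath\'eodory's
  theorem, each point of the projectivization of $A_z^{(k)}$ is
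  represented by a convex combination of $\dim \Sym^kV + 1$ products
  of such vectors $v$. So the pairs $(z,[u])$ with $u \in A_z^{(k)}$
  form a continuous image of a compact set. The same holds for the
  cones $B_z^{(k)}$, with the normalization $\alpha(e) = 1$. Hence the
  graph is compact, which shows that $\Lambda^k$ is compact and that
  $\phi_k$ is continuous.

  The set $O_Y^k$ is open by Lemma~\ref{lem:open}. It lies in
  $O_{\{z\}}^k$ for $z \in Y$, and it contains $\Lambda_{z'}^k$ for
  $z' \notin Y$ by \eqref{eq:positive}. So the sets $O_{\{z\}}^k$
  satisfy (E2).

  Finally, let $\gamma_n$ be as in Lemma~\ref{lem:dynamics}. After
  rescaling, its actions on $\Sym^kV$ and $\Sym^k(V^*)$ converge to
  the $k$th symmetric powers of $T$ and of
  $\alpha \mapsto \alpha \circ S$. By that lemma, these limits send
  $U_{z_-}^{(k)}$ into $A_{z_+}^{(k)}$ and $(U_{z_-}^*)^{(k)}$ into
  $B_{z_+}^{(k)}$, and neither target contains zero. So whenever
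  $\xi_n$ converges to a flag in $O_{\{z_-\}}^k$, the sequence
  $\gamma_n\xi_n$ converges to a flag in $\Lambda_{z_+}^k$. Condition
  (E3) follows by passing to subsequences, as in the proof of
  Theorem~\ref{thm:main}.
\end{proof}

\end{document}
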